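\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fr}{\mathcal F}
\newcommand{\gr}[1]{{\sf Gr}(#1)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Enveloping algebras of nilpotent Lie algebras]{Sharp bounds in the
isomorphism problem for enveloping algebras of nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic $p>0$, a nilpotent Lie algebra is shown to be
determined by its universal enveloping algebra if its dimension is at most
$p+2$ or its class is at most $p$. Both bounds are sharp over every such
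field. In dimension $p+3$ we prove that all exceptions come from adding
$p$-th powers to generators. We also answer a question of Schneider and Usefi
on truncated enveloping algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We say that a Lie algebra $L$ is {\em determined} by its universal enveloping
algebra $U(L)$ if every Lie algebra $K$ with $U(K)\cong U(L)$, as associative
algebras, is isomorphic to $L$. Schneider and Usefi~\cite{SU} proved that
nilpotent Lie algebras of dimension at most~$6$ have this property unless the
characteristic is $2$ or $3$. Our main result gives the exact bound on the
dimension, and on the nilpotency class, in every positive characteristic.

\begin{theorem}\label{main}
Let $L$ be a nilpotent Lie algebra over a field $\F$ of characteristic $p>0$.
\begin{itemize}
\item[(i)] If $\dim L\leq p+2$, or if $L$ has class at most $p$ and arbitrary
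dimension, then $L$ is determined by $U(L)$. Neither bound can be increased,
for any $\F$.
\item[(ii)] If $\dim L=p+3$, then $U(K)\cong U(L)$ if and only if $K$ is
isomorphic to an algebra obtained from $L$ by at most two twists. In this case
$U(K)$ and $U(L)$ are isomorphic as Hopf algebras.
\end{itemize}
\end{theorem}

Here a {\em twist} of $L$ is a Lie subalgebra of $U(L)$ of the form
$$
\{a+\ell(a)u\mid a\in L\},
$$
where $\ell$ is a linear form on $L$ vanishing on $[L,L]$, and $u$ is a linear
combination of $p$-th powers of elements of $\ker\ell$.

Theorem~\ref{main} follows from two more general results. If the defining
relations of $L$ begin in degree $m$ or higher, then the bound on the class
rises to $p+m-2$, and this is sharp for every $m$ (Theorem~\ref{relmain}).
Part~(ii) holds for all $d$-generator algebras of class $c$ with
$c+d\leq p+4$ (Theorem~\ref{twistmain}). Both results rest on
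Theorem~\ref{allmain}, which has no restriction on dimension or class: $U(L)$
determines the brackets $L^i\times L^j\to L^{i+j}/L^{i+j+p-1}$, simultaneously
for all terms $L^i$, $L^j$ of the lower central series.

Let $\Omega(L)$ be the augmentation ideal of $U(L)$. The introduction
of~\cite{SU} ends by asking whether an algebra $L$ of class $c$ can be
recovered from $\Omega(L)/\Omega^{c+1}(L)$. We show that it can in
characteristic zero, and in characteristic $p$ when $c\leq p$
(Corollary~\ref{trunc}). For $c=p+1$ this quotient need not even determine
$U(L)$ (Theorem~\ref{truncmain}).

The systematic study of these questions began with Riley and Usefi~\cite{RU},
who showed that $U(L)$ determines the graded algebra $\gr L$, and settled the
cases of class~$2$ and of finitely generated free nilpotent algebras. Campos,
Petersen, Robert-Nicoud and Wierstra~\cite{CPRW} later proved that in
characteristic zero every nilpotent Lie algebra is determined by $U(L)$. In
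characteristic $p$, counterexamples of dimension $p+3$ and class $p+1$ are
known; see~\cite[Example~6.1]{U}, where they are attributed to~\cite{SU}. They
are twists, and a version of the twist construction also appears
in~\cite[Section~2]{To}. Thus the examples that make Theorem~\ref{main}(i)
sharp are not new. Our contribution is that there are no smaller ones, and no
others in dimension $p+3$. For $p=2,3$ the assertions about dimension go back
to the case analysis in~\cite{SU}. We note that the pair $L_{6,23}$,
$L_{6,25}$, listed in~\cite[Theorem~4.1]{SU} as a possible exception in
characteristic~$3$, has class~$3$ and so is not an exception.

There are parallel results for finite $p$-groups. For odd $p$,
Tuzzolo~\cite{Tu} has shown that the modular group algebra determines, among
others, the groups of exponent $p$ and class less than $p$. R\"ohl~\cite{Ro}
treated the groups whose relations lie in a single layer of the Jennings
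series.

Our proofs use no classification. We take a logarithm of an isomorphism of
enveloping algebras, project it onto the Lie algebra, and exponentiate the
result so as to bring the two brackets closer together. This scheme is taken
from~\cite[Section~1]{CPRW}, and a logarithm and projection are also used
in~\cite{Tu}. In characteristic $p$ the projection is available only for
products of fewer than $p$ elements. The key point is Lemma~\ref{short}: at
the $n$-th step only products of at most $n+1$ elements matter, however large
the class is. The first step at which the projection fails is analysed in
Section~\ref{twists}. We do not know whether the Hopf algebra conclusion of
Theorem~\ref{main}(ii) holds for all finite-dimensional nilpotent Lie
algebras.

\section{Preliminaries}\label{prelim}

Lie algebras are over a field $\F$ and may have infinite dimension. We write
$L^i$ for the terms of the lower central series,
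$\gr L=\bigoplus_i L^i/L^{i+1}$, and
$$
A_c(L)=U(L)/\Omega^{c+1}(L).
$$
This is a local algebra with radical $\Omega(L)/\Omega^{c+1}(L)$, so the
algebra and its radical determine one another. We use the following results
of~\cite{RU}; see also~\cite[Section~4]{U}.

\begin{lemma}\label{ru}
If $U(K)\cong U(L)$, then some isomorphism maps $\Omega(K)$ onto $\Omega(L)$,
and so $A_c(K)\cong A_c(L)$ for all $c$. If moreover $L$ is nilpotent, then $K$
is nilpotent of the same class.
\end{lemma}

Let $L$ be nilpotent, and choose an ordered basis that contains a basis of
each $L^i$. A basis element in $L^i\setminus L^{i+1}$ has {\em weight} $i$. The
weight of a Poincar\'e--Birkhoff--Witt (PBW) monomial is the sum of the weights
of its factors, and its {\em length} is the number of factors. Rewriting a
product in terms of PBW monomials never lowers the weight, and
$L^i\subseteq\Omega^i(L)$. Hence the PBW monomials of weight at least $j$ form
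a basis of $\Omega^j(L)$, and the graded algebra associated with the powers of
$\Omega(L)$ is $U(\gr L)$; see~\cite{R,RU}. The span of the PBW monomials of
length at most $k$ is denoted by $U_{(k)}(L)$. It satisfies
$[L,U_{(k)}(L)]\subseteq U_{(k)}(L)$.

\begin{lemma}\label{proj}
Let $L$ be nilpotent, and let $k\geq1$ be such that $k!\neq0$ in $\F$. There is
a linear map $\pi:U_{(k)}(L)\to L$ which is the identity on $L$, commutes with
$\ad x$ for all $x\in L$, and maps $U_{(k)}(L)\cap\Omega^j(L)$ into $L^j$ for
all $j\geq1$.
\end{lemma}
\begin{proof}
Symmetrization is an isomorphism of $L$-modules
$\sigma:\bigoplus_{i\leq k}S^i(L)\to U_{(k)}(L)$. Let $\pi$ be the component of
$\sigma^{-1}$ in $S^1(L)=L$. The image under $\sigma$ of a monomial of weight
$w$ is the corresponding PBW monomial plus a combination of shorter PBW
monomials of weight at least $w$. By induction on the length, $\sigma^{-1}$
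does not lower the weight either.
\end{proof}

Consider vector spaces with finite descending filtrations
$E=E^0\supseteq E^1\supseteq\cdots\supseteq0$. A linear map has {\em order at
least $n$} if it sends the $i$-th term of the filtration into the $(i+n)$-th,
for all $i$. A bilinear map has order at least $n$ if it sends the $i$-th and
$j$-th terms into the $(i+j+n)$-th. For either kind of map,
$\omega\equiv_n\omega'$ means that $\omega-\omega'$ has order at least $n$. For
a bilinear map $\omega:E\times E\to E$ and linear maps $g,a:E\to E$, with $g$
invertible, put
\begin{align*}
(g*\omega)(x,y)&=g\,\omega(g^{-1}x,g^{-1}y),\\
(a\cdot\omega)(x,y)&=a\,\omega(x,y)-\omega(ax,y)-\omega(x,ay).
\end{align*}
If $n!\neq0$ in $\F$, set $\exp_n(a)=\sum_{k=0}^na^k/k!$.

\begin{lemma}\label{exp}
Let $n\geq1$ be such that $n!\neq0$ in $\F$.
\begin{itemize}
\item[(i)] If $g\equiv_11$, then $g\equiv_{n+1}\exp_n(a)$ for some $a$ of order
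at least~$1$.
\item[(ii)] Let $a$ have order at least $1$, let $g\equiv_{n+1}\exp_n(a)$, and
let $\omega$ have order at least~$0$. Then $g*\omega\equiv_n\omega$ if and only
if $a\cdot\omega\equiv_n0$, and in this case
$g*\omega-\omega\equiv_{n+1}a\cdot\omega$.
\end{itemize}
\end{lemma}
\begin{proof}
Modulo terms of degree greater than $n$, the usual identities for $\exp$ and
$\log$ in commuting variables hold over $\Z[1/n!]$. For (i), take
$a=-\sum_{k=1}^n(1-g)^k/k$. For (ii), the operator
$T:\omega\mapsto a\cdot\omega$ is by definition a sum of three commuting
operators $T_0,T_1,T_2$, each of which raises the order. As
$g^{-1}\equiv_{n+1}\exp_n(-a)$, we have
$$
g*\omega\equiv_{n+1}\exp_n(T_0)\exp_n(T_1)\exp_n(T_2)\,\omega
\equiv_{n+1}\exp_n(T)\,\omega.
$$
Thus $g*\omega-\omega\equiv_{n+1}(1+N)(a\cdot\omega)$, where
$N=\sum_{k=2}^nT^{k-1}/k!$ raises the order. Both assertions follow.
\end{proof}

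For completeness we verify the basic property of twists.

\begin{lemma}\label{twist}
Let $\F$ have characteristic $p>0$, let $\ell$ be a linear form on $L$ with
$\ell(L^2)=0$, and let $u=\sum_j\lambda_jv_j^p\in U(L)$ with $v_j\in\ker\ell$.
Then $K=\{a+\ell(a)u\mid a\in L\}$ is a Lie subalgebra of $U(L)$, and the
inclusion induces an isomorphism of Hopf algebras $U(K)\to U(L)$. Transported
to $L$, the bracket of $K$ is
\begin{equation}\label{twistbr}
(a,b)\mapsto[a,b]+\ell(a)\,\partial b-\ell(b)\,\partial a,
\qquad\text{where }\partial=\sum\nolimits_j\lambda_j(\ad v_j)^p.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $\ell(t)=1$ for some $t\in L$. Put $M=\ker\ell$. Since
$\ad u=\partial$ on $L$, the commutator of $a+\ell(a)u$ and $b+\ell(b)u$ is
given by~\eqref{twistbr}, and it lies in $L^2\subseteq M\subseteq K$. As left
$U(M)$-modules, $U(L)$ and $U(K)$ are free on the powers of $t$ and of $t+u$,
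respectively. In $U(L)$ we have $(t+u)^k\in t^k+\sum_{j<k}U(M)t^j$, so
$U(K)\to U(L)$ is bijective. It is a map of Hopf algebras because $u$ is
primitive.
\end{proof}

\section{Nilpotent Lie algebras of arbitrary class}\label{all}

This section is devoted to the following theorem. In characteristic $p$ it
applies with $s=p-1$, and in characteristic zero with every $s$.

\begin{theorem}\label{allmain}
Let $L$ and $K$ be nilpotent of class at most $c$, with $A_c(L)\cong A_c(K)$.
Let $s\geq1$ be such that $s!\neq0$ in $\F$. Then there is a linear bijection
$f:L\to K$ such that, for all $i,j\geq 1$, we have $f(L^i)=K^i$ and
$$
f([x,y])\equiv[f(x),f(y)]\pmod{K^{i+j+s}}\qquad(x\in L^i,\ y\in L^j).
$$
\end{theorem}

\begin{corollary}\label{trunc}
Suppose that $\F$ has characteristic zero or characteristic $p\geq c$. If $L$
and $K$ are any Lie algebras with
$\Omega(L)/\Omega^{c+1}(L)\cong\Omega(K)/\Omega^{c+1}(K)$, then
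$L/L^{c+1}\cong K/K^{c+1}$.
\end{corollary}

The corollary follows by taking $s=\max\{1,c-1\}$, since
$A_c(L)=A_c(L/L^{c+1})$.

We first place the two algebras on a common vector space. The notation
introduced here is kept for the rest of the paper. Let
$W=W_1\oplus\cdots\oplus W_c$ be a graded Lie algebra generated by $V=W_1$,
with bracket $\nu_0$. Filter it by $W^i=\bigoplus_{j\geq i}W_j$. Call a Lie
bracket $\mu$ on $W$ {\em admissible} if $\mu\equiv_1\nu_0$, and denote the
resulting Lie algebra by $W(\mu)$. Its lower central series is $(W^i)$, and its
associated graded algebra is $W$.

Fix an ordered basis of $W$ consisting of homogeneous elements. Let $E$ be the
vector space whose basis is the set of formal PBW monomials of weight at most
$c$. Let $E^j$ be the span of those of weight at least $j$, and $E_{(k)}$ the
span of those of length at most $k$. The monomials of length one span $W$. For
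each admissible $\mu$ we identify $A_c(W(\mu))$ with $E$, and write $\hat\mu$
for the resulting associative product on $E$. Whatever $\mu$ is, the images of
$\Omega^j$ and $U_{(k)}$ are $E^j$ and $E_{(k)}$, and the associated graded
algebra is $A_c(W)$.

Write $\mu\sim\nu$ if $\hat\mu=g*\hat\nu$ for some linear map $g\equiv_11$ on
$E$. This is an equivalence relation on the admissible brackets. If
$h\equiv_11$ on $W$, then $h*\nu\sim\nu$. Indeed, the isomorphism
$h:W(\nu)\to W(h*\nu)$ extends to the truncated enveloping algebras, and the
extension induces the identity on $A_c(W)$.

\begin{lemma}\label{frame}
Let $L$ and $K$ have class at most $c$, with $A_c(L)\cong A_c(K)$, and put
$W=\gr L$. Then $L\cong W(\mu)$ and $K\cong W(\nu)$ for some admissible brackets
$\mu\sim\nu$.
\end{lemma}
\begin{proof}
An isomorphism $\varphi:A_c(K)\to A_c(L)$ respects the powers of the radicals,
so it induces a graded isomorphism $A_c(\gr K)\to A_c(\gr L)$. This restricts to
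an isomorphism of the Lie subalgebras generated in degree one, which are
$\gr K$ and $\gr L$. Use it to identify $\gr K$ with $W$. Choose linear
bijections $W\to L$ and $W\to K$ that respect the filtrations and induce the
identity on $W$, and let $\mu,\nu$ be the transported brackets. Then $\varphi$
becomes a map $g\equiv_11$ with $g*\hat\nu=\hat\mu$.
\end{proof}

\begin{lemma}\label{hat}
If $\mu$ and $\nu$ are admissible and $\mu\equiv_n\nu$, then
$\hat\mu\equiv_n\hat\nu$.
\end{lemma}
\begin{proof}
We show that a word of weight $w$ in the basis of $W$ has the same value modulo
$E^{w+n}$ for both products. This is clear for ordered words, and we use
induction on the length and then on the number of inversions. Replace an
adjacent pair $xy$ with $x>y$ by $yx+\mu(x,y)$ or $yx+\nu(x,y)$, respectively.
The induction hypothesis applies to the words arising from $yx$ and from
$\nu(x,y)$, all of which have weight at least $w$. The words arising from
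$(\mu-\nu)(x,y)$ have weight at least $w+n$.
\end{proof}

Once an admissible bracket $\nu$ is given, commutators in $E$ are always taken
with respect to $\hat\nu$. For a linear map $b:W\to E$ we extend our earlier
notation by setting
$$
(b\cdot\nu)(x,y)=b\,\nu(x,y)-[bx,y]-[x,by]\qquad(x,y\in W).
$$

\begin{lemma}\label{short}
Suppose that $\mu\sim\nu$ and $\mu\equiv_n\nu$, where $n\geq1$ and $n!\neq0$ in
$\F$. Then there is a linear map $b:W\to E_{(n+1)}$ of order at least $1$ such
that
$$
b\cdot\nu\equiv_{n+1}\mu-\nu\qquad\text{and}\qquad
b(W_i)\subseteq E_{(n)}+E^{i+n}\quad\text{for all }i.
$$
\end{lemma}
\begin{proof}
Let $\hat\mu=g*\hat\nu$ with $g\equiv_11$. By Lemmas~\ref{hat} and~\ref{exp},
there is a map $a:E\to E$ of order at least $1$ with
$a\cdot\hat\nu\equiv_{n+1}\hat\mu-\hat\nu$. Restricting to $W$ and passing to
commutators, we obtain
\begin{equation}\label{cocycle}
a|_W\cdot\nu\equiv_{n+1}\mu-\nu.
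\end{equation}
We claim that
\begin{equation}\label{length}
a(W^i)\subseteq E_{(k)}+E^{i+k}\qquad(i\geq1,\ 1\leq k\leq n+1).
\end{equation}
For $i=1$ the right-hand side is the whole of $E$. The space $W^{i+1}$ is
spanned by the elements $\nu(x,y)$ with $x\in W^i$ and $y\in W$,
and~\eqref{cocycle} gives
$$
a\,\nu(x,y)\in[ax,y]+[x,ay]+W+E^{i+n+2}.
$$
Since $[W,E_{(k)}]\subseteq E_{(k)}$, the cases $i$ and $1$ of~\eqref{length}
show that this element lies in $E_{(k)}+E^{i+1+k}$. The claim follows by
induction.

For $x\in W_i$, define $bx$ by deleting from $ax$ all monomials of weight
greater than $i+n$. Then $b\equiv_{n+1}a|_W$, so $b$ also
satisfies~\eqref{cocycle}. The other assertions follow from the cases $k=n+1$
and $k=n$ of~\eqref{length}.
\end{proof}

If $k!\neq0$ in $\F$, then the map of Lemma~\ref{proj} for $W(\nu)$ induces a
map $\pi:E_{(k)}\to W$ with the same properties, because $W^{c+1}=0$.

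\begin{lemma}\label{gauge}
Let $1\leq n\leq k$, with $k!\neq0$ in $\F$. Suppose that $b:W\to E_{(k)}$ has
order at least $1$ and that $b\cdot\nu\equiv_n0$. Then there is an admissible
bracket $\nu'\sim\nu$ such that $W(\nu')\cong W(\nu)$, $\nu'\equiv_n\nu$ and
$$
\nu'-\nu\equiv_{n+1}(\pi b)\cdot\nu=\pi\circ(b\cdot\nu).
$$
\end{lemma}
\begin{proof}
The equality holds because $\pi$ commutes with the adjoint action of $W(\nu)$.
As $\pi$ respects the filtrations, $\pi b$ has order at least $1$ and
$(\pi b)\cdot\nu\equiv_n0$. Put $\nu'=\exp_n(\pi b)*\nu$ and apply
Lemma~\ref{exp}(ii).
\end{proof}

The next lemma is a slightly more precise form of Theorem~\ref{allmain}, and
completes its proof.

\begin{lemma}\label{close}
Under the hypotheses of Theorem~\ref{allmain}, the brackets $\mu\sim\nu$ in
Lemma~\ref{frame} can be chosen so that $\mu\equiv_s\nu$.
\end{lemma}
\begin{proof}
Initially $\mu\equiv_1\nu$. Suppose that $\mu\equiv_n\nu$ with $n<s$. Take $b$
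from Lemma~\ref{short}, and take $\nu'$ from Lemma~\ref{gauge} with $k=n+1$.
The map $b\cdot\nu-(\mu-\nu)$ has order at least $n+1$ and takes values in
$E_{(n+1)}$, while $\pi$ fixes the values of $\mu-\nu$. Therefore
$$
\nu'-\nu\equiv_{n+1}\pi\circ(b\cdot\nu)\equiv_{n+1}\mu-\nu.
$$
Replace $\nu$ by $\nu'$, and repeat until $n=s$.
\end{proof}

\section{Nilpotent Lie algebras with dimension at most $p+2$}\label{small}

From now on $\F$ has characteristic $p>0$. Let $\Fr=\bigoplus_k\Fr_k$ be the
free Lie algebra on the space $V=W_1$, so that
$\Fr^k=\bigoplus_{j\geq k}\Fr_j$. We say that a nilpotent algebra $L$ with
$\gr L=W$ has {\em no relations below degree $m$} if the natural map
$\Fr_k\to W_k$ is injective for all $k<m$. This always holds for $m=2$. It
holds for $m=3$ if $L$ is non-abelian and has two generators.

\begin{theorem}\label{relmain}
Let $m\geq2$, and let $L$ be nilpotent of class $c\leq p+m-2$ with no relations
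below degree $m$. If $K$ has class at most $c$ and $A_c(K)\cong A_c(L)$, then
$K\cong L$. In particular, $L$ is determined by $U(L)$. For every $m$ and $\F$,
the last assertion fails for some algebra of class $p+m-1$ with no relations
below degree $m$.
\end{theorem}

For an admissible bracket $\mu$, let $\ev_\mu:\Fr\to W(\mu)$ be the epimorphism
that is the identity on $V$. Given $\nu$, the space $E$ is an $\Fr$-module via
$\ev_\nu$. For a linear map $b$ from $W$, or just from $V$, to $E$, let
$D_b:\Fr\to E$ be the derivation that agrees with $b$ on $V$. Thus
$$
D_b[f,f']=[D_bf,\ev_\nu f']+[\ev_\nu f,D_bf'].
$$

\begin{lemma}\label{eval}
Let $\mu\equiv_n\nu$ be admissible brackets, where $n\geq1$, and let
$f\in\Fr^k$. Then $\ev_\mu f-\ev_\nu f\in W^{k+n}$. If $b:W\to E$ satisfies
$b\cdot\nu\equiv_{n+1}\mu-\nu$, then
$$
\ev_\mu f-\ev_\nu f\equiv b(\ev_\nu f)-D_bf\pmod{E^{k+n+1}}.
$$
\end{lemma}
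\begin{proof}
Put $\Delta=\ev_\mu-\ev_\nu$ and $\Delta'=b\ev_\nu-D_b$. Both maps vanish on
$V$, and we use induction on the degree of a Lie monomial. Let $[f,f']$ be a
monomial of degree $k$, and put $x=\ev_\nu f$, $y=\ev_\nu f'$. Expanding
$\mu(x+\Delta f,y+\Delta f')$ and using $2n\geq n+1$, we find that
$$
\Delta[f,f']\equiv(\mu-\nu)(x,y)+[\Delta f,y]+[x,\Delta f']
\pmod{W^{k+n+1}}.
$$
This gives the first assertion. The second follows by comparison with the
identity $\Delta'[f,f']=(b\cdot\nu)(x,y)+[\Delta'f,y]+[x,\Delta'f']$.
\end{proof}

If there are no relations below degree $m$, put $R=\ker(\Fr_m\to W_m)$. The
lowest homogeneous component of an element of $\ker\ev_\mu$ vanishes in $W$,
and $\ev_\mu(\Fr^{m+1})=W^{m+1}$. Hence
\begin{equation}\label{kernel}
\ker\ev_\mu+\Fr^{m+1}=R+\Fr^{m+1}\qquad\text{for every admissible }\mu.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{relmain}]
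By Lemma~\ref{close}, we have $L\cong W(\mu)$ and $K\cong W(\nu)$ with
$\mu\equiv_{p-1}\nu$. Since $m+p-1>c$, Lemma~\ref{eval} shows that $\ev_\mu$
and $\ev_\nu$ agree on $\Fr^m$. By~\eqref{kernel} both kernels lie in $\Fr^m$,
so they are equal and $K\cong L$. By Lemma~\ref{ru}, $L$ is determined by
$U(L)$.

Now put $c=p+m-1$, and let $W$ be the largest algebra of class at most $c$ with
generators $x,t,y$ and relator $r=(\ad t)^{m-1}y$. Take $\nu=\nu_0$, and define
$\theta:W\to E$ by $\theta t=x^p$ and $\theta x=\theta y=\theta(W^2)=0$. By
Lemma~\ref{twist}, the bracket $\mu=\nu-\theta\cdot\nu$ defines a twist of $W$,
so $U(W(\mu))\cong U(W)$. We have $\mu\equiv_{p-1}\nu$ and
$$
D_\theta r=\sum_{i+j=m-2}(\ad t)^i(\ad x)^p(\ad t)^jy\in W_c.
$$
This element is non-zero. To see this, let $T$ be the free associative algebra
on $x,t$ modulo the words of length $c$. Then $W$ maps to the semidirect
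product of the Lie algebra generated by $x,t$ in $T$ with the left module
$T/Tt^{m-1}$, the generator $y$ going to the class of $1$. The image of
$D_\theta r$ is $\sum_{i+j=m-2}t^ix^pt^j\neq0$. In particular, $W$ has class
$c$.

Suppose that $h:W\to W(\mu)$ is an isomorphism. After composing it with a
graded automorphism of $W$, we may assume that $h\equiv_11$. Lemma~\ref{exp}
then gives a map $a:W\to W$ with $a\cdot\nu\equiv_p\mu-\nu$. Applying
Lemma~\ref{eval} to $a$ and to $-\theta$, we obtain $D_ar=-D_\theta r$. The
algebra $W$ is graded by the degrees in $x,t,y$, and $D_\theta r$ has degree
$(p,m-2,1)$. On the other hand,
$$
D_ar=(\ad t)^{m-1}(ay)+\sum_{i+j=m-2}(\ad t)^i\ad(at)(\ad t)^jy
$$
has no component of this degree, because $W$ has no non-zero element of degree
$(p,0,0)$. This contradiction shows that $W(\mu)\not\cong W$.
\end{proof}

\begin{example}[{cf.~\cite[Example~6.1]{U}}]\label{ex}
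For $k\geq p$, let $L$ have basis $x,z,y_0,\ldots,y_k$ and non-zero products
$[x,y_i]=y_{i+1}$ for $i<k$. It has dimension $k+3$, class $k+1$ and center
$\langle z,y_k\rangle$. The twist in which $z$ is replaced by $z+x^p$ has center
$\langle y_k\rangle$. So $L$ is not determined by $U(L)$.
\end{example}

We can now prove Theorem~\ref{main}(i). The case of class $c\leq p$ is
Theorem~\ref{relmain} with $m=2$. In general
\begin{equation}\label{dimension}
\dim L\geq c+d-1,\qquad\text{where }d=\dim L/L^2.
\end{equation}
If $\dim L\leq p+2$ and $c>p$, this forces $d=2$ and $c=p+1$, and
Theorem~\ref{relmain} applies with $m=3$. Example~\ref{ex} shows that both
bounds are sharp.

\section{$(p+3)$-dimensional nilpotent Lie algebras}\label{twists}

By~\eqref{dimension} and Lemma~\ref{ru}, the following theorem contains
Theorem~\ref{main}(ii).

\begin{theorem}\label{twistmain}
Let $L$ be nilpotent of class $c$, put $d=\dim L/L^2$, and suppose that
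$c+d\leq p+4$. The following are equivalent for a Lie algebra $K$ of class at
most $c$:
\begin{itemize}
\item[(i)] $A_c(K)\cong A_c(L)$;
\item[(ii)] $U(K)\cong U(L)$ as associative algebras;
\item[(iii)] $U(K)\cong U(L)$ as Hopf algebras;
\item[(iv)] $K$ is isomorphic to an algebra obtained from $L$ by at most two
successive twists.
\end{itemize}
\end{theorem}

By Lemmas~\ref{ru} and~\ref{twist}, we need only show that (i) implies (iv).
Theorem~\ref{relmain} does this if $c\leq p$, or if $d=2$ and $c=p+1$. In the
remaining cases $L$ has no relations below degree $m$, where
$$
(d,m)\in\{(2,3),(3,2)\}\qquad\text{and}\qquad c=p+m-1.
$$
Put $W=\gr L$ and $R=\ker(\Fr_m\to W_m)$. If $R=0$, then Theorem~\ref{relmain}
applies with $m+1$ in place of $m$. Also $R\neq\Fr_m$, since $c>m$. This leaves
three families:
\begin{enumerate}
\item[(A)] $d=2$, $m=3$ and $\dim R=1$;
\item[(B)] $d=3$, $m=2$ and $\dim R=1$;
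\item[(C)] $d=3$, $m=2$ and $\dim R=2$.
\end{enumerate}

We begin with a calculation in the graded algebra $U(W)=\bigoplus_jU(W)_j$. For
a linear map $\eta:V\to U(W)_p$, let $D^0_\eta:\Fr\to U(W)$ be the derivation
extending $\eta$, with respect to the graded bracket $\nu_0$. A {\em twisting
map} is a map $V\to U(W)_p$, possibly zero, of the form
$v\mapsto\ell(v)\sum_j\lambda_jv_j^p$, where $\ell\in V^*$ and
$v_j\in\ker\ell$.

\begin{lemma}\label{symbols}
Let $W$ belong to one of the three families, and suppose that
$\eta:V\to U(W)_p$ satisfies $D^0_\eta(R)\subseteq U_{(p-1)}(W)$. Then there are
twisting maps $\theta_1,\theta_2$ and a map $\kappa:V\to U(W)_p$ with
$D^0_\kappa(R)=0$, such that $\eta-\theta_1-\theta_2-\kappa$ takes values in
$U_{(p-1)}(W)$.
\end{lemma}

We prove the lemma one family at a time. The {\em symbol} of an element of
$U_{(p)}(W)$ is its image in $U_{(p)}(W)/U_{(p-1)}(W)=S^p(W)$. Taking symbols
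commutes with the adjoint action of $W$, which acts on $S(W)$ by derivations.
The symbols of the elements $\eta(v)$ lie in $S^p(V)$, and the hypothesis says
that the elements of $D^0_\eta(R)$ have symbol zero. In the next three
subsections, a variable used as a subscript denotes a partial derivative.

\subsection{Family (A)}
Choose a basis $x,y$ of $V$ such that $R$ is spanned by $r=[y,[x,y]]$. In $W$,
the elements $z=[x,y]$ and $w=[x,z]$ are non-zero, and $[y,z]=0$. Let $f,g$ be
the symbols of $\eta x,\eta y$. The symbol of $D^0_\eta[x,y]$ is $(f_x+g_y)z$,
and so the symbol of $D^0_\eta r$ is
$$
g_xw-(f_{xx}+g_{xy})z^2.
$$
Hence $g_x=0$ and $f_{xx}=0$. As $f$ and $g$ are homogeneous of degree $p$, we
can write
$$
f=\alpha_1x^p+\alpha_2xy^{p-1}+\alpha_3y^p,\qquad g=\beta_1x^p+\beta_2y^p.
$$
Define
\begin{align*}
\theta_1x&=\alpha_1(x+y)^p,&\theta_1y&=-\alpha_1(x+y)^p,\\
\theta_2x&=0,&\theta_2y&=(\alpha_1+\beta_1)x^p,\\
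\kappa x&=\alpha_2xy^{p-1}+(\alpha_3-\alpha_1)y^p,&
\kappa y&=(\alpha_1+\beta_2)y^p.
\end{align*}
Then $\theta_1,\theta_2$ are twisting maps, and $\theta_1+\theta_2+\kappa$ has
the same symbols as $\eta$. Since $y$ commutes with $z$, we have $[x,y^p]=0$,
so $D^0_\kappa[x,y]=\alpha_2zy^{p-1}$ and $D^0_\kappa r=0$.

\subsection{Family (B)}
Every element of $\Fr_2=\Lambda^2V$ is decomposable, so $V$ has a basis $x,y,z$
such that $R$ is spanned by $[y,z]$. Let $g,h$ be the symbols of
$\eta y,\eta z$. The symbol of $D^0_\eta[y,z]$ is $g_x[x,z]-h_x[x,y]$. As
$[x,z]$ and $[x,y]$ are linearly independent in $W$, we get $g_x=h_x=0$. Thus
$$
g=\alpha x^p+g'(y,z),\qquad h=\beta x^p+h'(y,z)
$$
for some polynomials $g',h'$. Let $\theta_1$ send $x,y,z$ to
$0,\alpha x^p,\beta x^p$, let $\theta_2=0$, and let $\kappa$ send $x,y,z$ to
$\eta x,g'(y,z),h'(y,z)$. Since $y$ and $z$ commute in $U(W)$, the map $\kappa$
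is well defined and $D^0_\kappa[y,z]=0$.

\subsection{Family (C)}
Here the bracket on $V$ is an alternating form of rank~$2$. Choose a basis
$x,y,z$ with $z$ in its radical. Then $R$ is spanned by $[x,z]$ and $[y,z]$, and
$z$ is central in $W$. Let $h$ be the symbol of $\eta z$. The symbols of
$D^0_\eta[x,z]$ and $D^0_\eta[y,z]$ are $h_y[x,y]$ and $-h_x[x,y]$, so
$h=\alpha x^p+\beta y^p+\gamma z^p$. Let $\theta_1$ send $x,y,z$ to
$0,0,\alpha x^p+\beta y^p$, let $\theta_2=0$, and let $\kappa$ send $x,y,z$ to
$\eta x,\eta y,\gamma z^p$. Since $z$ and $\kappa z$ are central,
$D^0_\kappa(R)=0$. This completes the proof of Lemma~\ref{symbols}.

\subsection{Proof of Theorem~\ref{twistmain}}
Assume (i). By Lemma~\ref{close}, we have $L\cong W(\mu)$ and $K\cong W(\nu)$
with $\mu\sim\nu$ and $\mu\equiv_{p-1}\nu$. Take $b$ from Lemma~\ref{short}
with $n=p-1$. By that lemma we can write $b=b'+b''$, where
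$b':W\to E_{(p-1)}$ has order at least $1$, and $b''$ has order at least $p-1$.

For $j\leq c$, identify $U(W)_j$ with the span of the monomials of weight $j$ in
$E$. Maps on $V$ are extended to $W$ by zero on $W^2$. Let $\eta:V\to U(W)_p$
be the component of weight $p$ of $b''|_V$. If $r\in\Fr^m$ has component $r_m$
in $\Fr_m$, then $D_{b''}r=D^0_\eta r_m$, because all other terms have weight
greater than $m+p-1=c$. Put $I=\ker\ev_\nu$. Lemma~\ref{eval} gives
$$
\ev_\mu r=-D_{b'}r-D^0_\eta r_m\qquad(r\in I).
$$
Both $\ev_\mu r$ and $D_{b'}r$ lie in $E_{(p-1)}$, and $r_m$ runs through $R$
by~\eqref{kernel}. So Lemma~\ref{symbols} applies to $\eta$. After moving the
map $\eta-\theta_1-\theta_2-\kappa$ from $b''$ to $b'$, we may assume that
$\eta=\theta_1+\theta_2+\kappa$.

The data $\ell,\lambda_j,v_j$ of a twisting map $\theta$ define a twist of every
admissible bracket. By~\eqref{twistbr}, this twist changes the bracket by a map
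of order at least $p-1$. Modulo order $p$, the change can be computed in $W$
and equals $-\theta\cdot\nu$. Let $\mu'$ be obtained from $\mu$ by twisting
with $\theta_1$ and then with $\theta_2$. Then $\mu'\equiv_{p-1}\nu$ and
$$
\mu'-\nu\equiv_p(b-\theta_1-\theta_2)\cdot\nu.
$$
By Lemma~\ref{eval}, for $r\in I$ we have
$\ev_{\mu'}r=-D_{b'}r-D^0_\kappa r_m=-D_{b'}r$. The map $\pi:E_{(p-1)}\to W$
fixes the left-hand side, and $\pi D_{b'}=D_{\pi b'}$. Hence
$$
\ev_{\mu'}r=-D_{\pi b'}r\qquad(r\in I).
$$

Next, $b'\cdot\nu=b\cdot\nu-b''\cdot\nu$ has order at least $p-1$.
Lemma~\ref{gauge}, with $n=k=p-1$, gives a bracket $\nu'\equiv_{p-1}\nu$ such
that $W(\nu')\cong K$ and $\nu'-\nu\equiv_p(\pi b')\cdot\nu$. By
Lemma~\ref{eval} again, $\ev_{\nu'}r=-D_{\pi b'}r$ for $r\in I$.

Thus $\ev_{\mu'}$ and $\ev_{\nu'}$ agree on $I$. They also agree on
$\Fr^{m+1}$, since $\mu'\equiv_{p-1}\nu'$. By~\eqref{kernel}, both kernels lie
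in $I+\Fr^{m+1}$, so they are equal. Therefore $K\cong W(\mu')$, which
proves~(iv).\qed

\section{Truncated enveloping algebras in class $p+1$}\label{truncated}

The last result shows that the implication (i)$\Rightarrow$(ii) of
Theorem~\ref{twistmain} needs a restriction on the number of generators. By
Corollary~\ref{trunc}, it has the smallest class for which this can happen.

\begin{theorem}\label{truncmain}
Over every field of characteristic $p>0$ there are finite-dimensional Lie
algebras $G_0$ and $G_1$ of class $p+1$ such that
$A_{p+1}(G_0)\cong A_{p+1}(G_1)$ but $A_{p+2}(G_0)\not\cong A_{p+2}(G_1)$. In
particular, $U(G_0)\not\cong U(G_1)$.
\end{theorem}

We use multi-index notation for triples of non-negative integers, with unit
vectors $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Write
$$
P(s_1,s_2,s_3)=(s_1-s_3)^{p-1}(s_2-s_3)+s_3^p
=\sum_{\alpha\in\Sigma}q_\alpha s^\alpha,\qquad 0\neq q_\alpha\in\F.
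$$
No monomial $s_i^p$ occurs in $P$. So each $\alpha\in\Sigma$ has $|\alpha|=p$
and at least two non-zero entries. Moreover,
$P(s_1+1,s_2+1,s_3+1)-P(s_1,s_2,s_3)=1$.

Let $H$ be the Lie algebra with basis $x_1,x_2,x_3$ and $y_\gamma$, for
$|\gamma|\leq p$, whose non-zero products are
$[x_j,y_\gamma]=y_{\gamma-\varepsilon_j}$ for $\gamma_j>0$. It is graded by
$\deg x_j=1$ and $\deg y_\gamma=p+1-|\gamma|$, and is generated in degree one.
In $U(H)$ we have
\begin{equation}\label{comm}
[x^\alpha,y_\alpha]=\sum_{\gamma\leq\alpha,\ \gamma\neq\alpha}
\binom{\alpha}{\gamma}y_\gamma x^\gamma.
\end{equation}
Applying the linear map $s^\gamma\mapsto y_\gamma x^\gamma$ to the identity
satisfied by $P$, we obtain
\begin{equation}\label{identity}
\sum_{\alpha\in\Sigma}q_\alpha[x^\alpha,y_\alpha]=y_0.
\end{equation}
For $\lambda\in\{0,1\}$, let $G_\lambda$ be the largest Lie algebra of class at
most $p+1$ generated by $H$ and elements $t_\alpha$, for $\alpha\in\Sigma$,
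subject to
$$
\sum_{\alpha\in\Sigma}q_\alpha[t_\alpha,y_\alpha]=\lambda y_0,\qquad
[[t_\alpha,y_\alpha],x_j]=0\quad(\alpha\in\Sigma,\ 1\leq j\leq3).
$$

\begin{proof}[Proof of Theorem~\ref{truncmain}]
Consider the substitution that fixes $H$ and sends $t_\alpha$ to
$t_\alpha+x^\alpha$. By~\eqref{identity}, and because
$[[x^\alpha,y_\alpha],x_j]\in\Omega^{p+2}(G_0)$, it defines a homomorphism
$A_{p+1}(G_1)\to A_{p+1}(G_0)$. Its inverse is given by
$t_\alpha\mapsto t_\alpha-x^\alpha$. In particular, $\dim G_0=\dim G_1$ by
Lemma~\ref{frame}.

The algebra $W=G_0$ is graded, and we take $\nu=\nu_0$. The map
$t_\alpha\mapsto0$ is a retraction onto $H$, so $H$ embeds in $W$ and $W$ has
class $p+1$. The $x_j$, the $t_\alpha$ and the $y_\gamma$ with $|\gamma|=p$ form
a basis of $V$. Fix $\alpha_0\in\Sigma$, and let $\beta$ be the alternating
bilinear map on $W$ with
$\beta(t_{\alpha_0},y_{\alpha_0})=q_{\alpha_0}^{-1}y_0$ that vanishes on the
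other unordered pairs of basis elements of $V$ and on $W^2\times W$. As $y_0$ is
central and lies in $W_{p+1}$, the map $\mu=\nu+\beta$ is a Lie bracket with
$\mu\equiv_{p-1}\nu$. The algebra $W(\mu)$ satisfies the relations of $G_1$, so
$W(\mu)\cong G_1$ by comparison of dimensions.

Now put $c=p+2$, and suppose that $A_c(W)\cong A_c(W(\mu))$. As in the proof of
Lemma~\ref{frame}, an isomorphism induces a graded automorphism of $W$. This
extends to $A_c(W)$, and composing with its inverse shows that $\mu\sim\nu$.
Take $b$ from Lemma~\ref{short} with $n=p-1$, and consider the elements
$r=\sum_\alpha q_\alpha[t_\alpha,y_\alpha]$ and
$r_{\alpha,j}=[[t_\alpha,y_\alpha],x_j]$ of $\Fr$. By Lemma~\ref{eval},
\begin{equation}\label{last}
D_br\equiv-y_0\pmod{E^{p+2}},\qquad D_br_{\alpha,j}=0.
\end{equation}

The algebras $W$ and $E=A_c(W)$ have a further grading by
$\Z^3\times\Z\times\Z$, in which $x_j$, $y_\gamma$ and $t_\alpha$ have degrees
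$(\varepsilon_j,0,0)$, $(-\gamma,1,0)$ and $(\alpha,0,1)$. The elements $r$ and
$r_{\alpha,j}$ are homogeneous, and $\deg y_0-\deg r=(0,0,-1)$.
So~\eqref{last} remains true when $b|_V$ is replaced by its homogeneous
component $b_0$ of degree $(0,0,-1)$. For reasons of degree, $b_0$ kills the
$x_j$ and $y_\gamma$, and $b_0t_\alpha=\lambda_\alpha x^\alpha$ with
$\lambda_\alpha\in\F$. Hence
$\lambda_\alpha[[x^\alpha,y_\alpha],x_j]=0$ for all $\alpha$ and $j$.

Given $\alpha$, choose $i\neq j$ with $0<\alpha_i,\alpha_j<p$. By~\eqref{comm},
the element $[[x^\alpha,y_\alpha],x_j]$ is a combination of the monomials
$y_{\gamma-\varepsilon_j}x^\gamma$. These have weight $p+2$, so they are
linearly independent in $E$, and the coefficient for
$\gamma=\alpha-\varepsilon_i$ is $-\alpha_i\neq0$. Thus $\lambda_\alpha=0$ for
all $\alpha$, that is, $b_0=0$. Now~\eqref{last} gives $y_0\in E^{p+2}$, which
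is false. So $A_{p+2}(G_0)\not\cong A_{p+2}(G_1)$, and
$U(G_0)\not\cong U(G_1)$ by Lemma~\ref{ru}.
\end{proof}

\end{document}
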